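\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GHA}{\textsc{Graphical House Allocation}}
\newcommand{\VS}{\textsc{Vector Sum}}
\newcommand{\ZOE}{\textsc{0--1 Equations}}
\newcommand{\Envy}{\mathsf{Envy}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\cnt}{\mathsf{count}}
\newcommand{\zone}{\mathsf{zone}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}

\title{A Logarithmic Threshold for Graphical House Allocation\\ on Bounded-Degree Trees}
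\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In {\GHA}, $n$ houses with given values are placed on the vertices of a graph, and the goal is to minimize the total difference in value along the edges. Hosseini, McGregor, Sengupta, Vaish and Viswanathan classified the approximability of this problem up to factors of $n^{\eps}$. Their classification leaves bounded-degree trees unresolved: there they gave an $O(\log n)$-approximation, but proved hardness only for exact solutions. They also conjectured that complete binary trees can be solved exactly in polynomial time.

We settle both questions. On bounded-degree trees, the ratio $1+\eps\log n$ is attainable in polynomial time for every fixed $\eps>0$, while no ratio $o(\log n)$ is attainable unless FPT $=$ W[1], even at maximum degree $3$. The same class has a quasi-polynomial-time approximation scheme, so this lower bound cannot be an NP-hardness result unless NP has quasi-polynomial-time algorithms. We prove the conjecture with an $O(n^{1.59})$-time exact algorithm for complete trees of any arity. Finally, we improve the worst-case ratios for general graphs, trees, planar graphs, bounded-degree graphs and bounded-degree planar graphs by at least a logarithmic factor.
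\end{abstract}

\section{Introduction}

House allocation is the problem of matching $n$ agents to $n$ indivisible items \citep{ss74}. In the graphical version of \citet{canon}, the agents are the vertices of a graph $G=(V,E)$, they agree on the values $H=\{h_1,\dots,h_n\}$ of the houses, and each agent can envy only its neighbors. {\GHA} asks for a bijection $\pi:V\to H$ minimizing $\sum_{uv\in E}|\pi(u)-\pi(v)|$. Evenly spaced values give \textsc{Minimum Linear Arrangement}, which can be solved in polynomial time on trees \citep{chung}. Uneven values make the problem much harder.

\citet{tight} determined how much harder it is on connected graphs. They showed that the best polynomial-time approximation ratio is roughly $n^2$ in general, $n$ on trees, planar graphs and bounded-degree graphs, and $\sqrt n$ on bounded-degree planar graphs, in each case up to a factor $n^{\eps}$.

At this precision nothing is visible on bounded-degree trees. For that class they obtained an $O(\log n)$-approximation and NP-hardness of the exact problem, which is consistent with anything from an approximation scheme to logarithmic hardness. For complete binary trees they obtained a $3.5$-approximation and conjectured that an exact polynomial-time algorithm exists. To our knowledge, none of these bounds has since been improved.

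\subsection{Our Contributions}

We close both gaps and sharpen the remaining worst-case bounds. Table~\ref{tab:summary} gives a comparison.

\begin{itemize}
\item On trees of maximum degree $3$, there is no polynomial-time $o(\log n)$-approximation unless FPT $=$ W[1] (Theorem~\ref{thm:hard}). This is our main result. It holds even when the house values are integers of size $\polylog n$.

\item On bounded-degree trees, every ratio $\rho\ge2$ can be attained in time $n^{O(1+(\log n)/\rho)}$, and the ratio $1+\eps$ in time $n^{O(\log n\cdot\log(1/\eps))}$ (Corollary~\ref{cor:trees}). So polynomial time reaches every constant multiple of $\log n$, and Theorem~\ref{thm:hard} is sharp. Replacing the exponent by $o((\log n)/\rho)$ would give a $2^{o(m)}$-time algorithm for dense linear systems in $m$ Boolean variables (Theorem~\ref{thm:tradeoff}).

\item On complete $d$-ary trees, for every $d\ge2$, an optimal allocation can be found in time $O(n^{\log_2 3}\log n)$ (Theorem~\ref{thm:complete}). The case $d=2$ proves Conjecture~6.1 of \citet{tight}.

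\item On the other classes, polynomial time suffices for the ratios $O(n^2/\log n)$, $O(n/\log n)$ and $O(\sqrt{n/\log n})$ (Theorem~\ref{thm:general}).
\end{itemize}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{\citet{tight}} & \multicolumn{2}{c|}{This paper}\\
\cline{2-5}
\textbf{Graph class} & \textbf{Attained} & \textbf{Excluded} & \textbf{Attained} & \textbf{Excluded}\\
\hline
Bounded-degree trees & $O(\log n)$ & $1$ & $1+\eps\log n$ & $o(\log n)$\\
Complete binary trees & $3.5$ & -- & $1$ & --\\
\hline
Connected graphs & $O(n^2)$ & $n^{2-\eps}$ & $O(n^2/\log n)$ & $n^2/\polylog n$\\
Trees; planar; bounded-degree & $O(n)$ & $n^{1-\eps}$ & $O(n/\log n)$ & $n/\polylog n$\\
Bounded-degree planar & $O(\sqrt n\log^{1.5}n)$ & $n^{0.5-\eps}$ & $O(\sqrt{n/\log n})$ & $\sqrt n/\polylog n$\\
\hline
\end{tabular}
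\caption{Polynomial-time approximation ratios in terms of $n$. The earlier lower bounds assume P $\ne$ NP, and our lower bound in the first row assumes FPT $\ne$ W[1]. The last three lower bounds assume NP $\not\subseteq$ SUBEXP and come from padding the earlier reductions (Remark~\ref{rem:pad}).}
\label{tab:summary}
\end{table}

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:upper} and~\ref{sec:lower} contain the upper and lower bounds, Section~\ref{sec:complete} treats complete trees, and Section~\ref{sec:concl} lists what remains open.

\subsection{Other Related Work}

\citet{ijp} give parameterized and exponential-time algorithms for a more general model with non-identical valuations. The closest hardness results concern cutting a tree into parts of prescribed sizes. \citet{ff} prove APX-hardness for bounded degree, and \citet{an} prove W[1]-completeness of the exact problem. Like \citet{an}, we use balanced binary trees as gadgets, and we use convexity to force equalities, an idea that goes back to \citet{behrend}. Our view of a cut in a binary tree as a signed sum of subtree sizes comes from \citet[Proposition~5.3]{tight}. Encodings of cliques by vector sums are standard \citep{df,alw}.

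Our algorithms combine several known tools. Dynamic programming over small cuts was used for cutwidth by \citet{gs}. The cyclic shift in Lemma~\ref{lem:interp} is the cycle lemma of \citet{dm}. Guessing how a cut splits a small detection set, and completing the guess by a minimum cut, is due to \citet{fm}. For complete trees we combine a compression argument \citep[see][]{harper} with the exchange behind the local median property of \citet[Theorem~4.11]{canon}.

We do not use the Exponential Time Hypothesis, whose refutation was recently announced \citep{eth}. See \citet{molter} for other lower bounds that rest on FPT $\ne$ W[1] instead.

\section{Model and Preliminaries}\label{sec:prelim}

An instance $(G,H)$ consists of a connected graph $G=(V,E)$ on $n$ vertices and values $h_1\le\dots\le h_n$. We describe an allocation by a \emph{layout} $\sigma=(v_1,\dots,v_n)$ of $V$, in which $v_i$ receives $h_i$. Its \emph{prefixes} are the sets $S_i=\{v_1,\dots,v_i\}$. For disjoint $P,Q\subseteq V$, let $e(P,Q)$ be the number of edges between them, and let $\delta(S)=e(S,V\setminus S)$. Put $g_i=h_{i+1}-h_i$. An edge $v_av_b$ with $a<b$ carries envy $g_a+\dots+g_{b-1}$, so
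\begin{equation}\label{eq:envy}
\Envy(\sigma)=\sum_{i=1}^{n-1}g_i\,\delta(S_i).
\end{equation}
The minimum envy is $\OPT$. The \emph{width} of $\sigma$ is $\max_i\delta(S_i)$.

Logarithms are to base $2$, and running times count arithmetic operations on house values. As is customary in parameterized complexity, a ratio $o(\log n)$ means one that is at most $(\log n)/\varphi(n)$ for all large $n$, where $\varphi$ is computable, nondecreasing and unbounded.

Both of our approximation algorithms have the following form.

\begin{fact}\label{fact:dp}
Let $\mathcal F$ be a given family of vertex sets containing $\emptyset$ and $V$. Fix a polynomial-time rule that orders $B\setminus A$ whenever $A\subsetneq B$. Each chain $\emptyset=A_0\subsetneq\dots\subsetneq A_m=V$ in $\mathcal F$ then defines a layout, and the best of these layouts can be found in time $|\mathcal F|^2n^{O(1)}$.
\end{fact}
\begin{proof}
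The terms of \eqref{eq:envy} with $|A_{j-1}|<i\le|A_j|$ depend only on $A_{j-1}$ and $A_j$. So this is a shortest-path problem in an acyclic graph on $\mathcal F$.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

A layout of width $w$ is a $w$-approximation, since every cut has at least one edge \citep[Theorem~3.4]{tight}. That estimate is tight only at positions where the optimal layout has a very small cut. Our algorithms search for these small cuts and use a generic ordering between them.

\subsection{Bounded-Degree Trees}

We first show that passing from one cut to another is cheap.

\begin{lemma}\label{lem:interp}
Given a layout of $G$ of width at most $w$ and sets $A\subsetneq B\subseteq V$, we can order $B\setminus A$ in polynomial time so that every prefix $P$ satisfies $\delta(A\cup P)\le\max\{\delta(A),\delta(B)\}+2w$.
\end{lemma}
\begin{proof}
Let $C=B\setminus A$, and let $\alpha(v)=e(\{v\},V\setminus B)-e(\{v\},A)$ for $v\in C$. For every $P\subseteq C$,
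\[
\delta(A\cup P)=\delta(A)+\sum_{v\in P}\alpha(v)+e(P,C\setminus P).
\]
List $C$ as $u_1,\dots,u_m$ in the order of the given layout, and put $s_j=\alpha(u_1)+\dots+\alpha(u_j)$. Then $s_0=0$ and $s_m=\delta(B)-\delta(A)$. Choose $k\in\{0,\dots,m\}$ maximizing $s_k$, and use the order $u_{k+1},\dots,u_m,u_1,\dots,u_k$.

The sum of $\alpha$ over a prefix $P$ is either $s_j-s_k\le0$ or $s_m-s_k+s_j\le s_m$, for some $j$. Moreover, $P$ or $C\setminus P$ is consecutive in the list $u_1,\dots,u_m$. So every edge between them crosses one of two cuts of the given layout, and $e(P,C\setminus P)\le2w$.
\end{proof}

\begin{theorem}\label{thm:scheme}
Given an instance $(G,H)$ and a layout of $G$ of width at most $w$, we can compute
\begin{enumerate}
\item[(i)] for any integer $K\ge1$, a $(1+2w/K)$-approximate allocation in time $n^{O(K)}$;
\item[(ii)] for any $0<\eps\le1/2$, a $(1+\eps)$-approximate allocation in time $n^{O(w\log(1/\eps))}$.
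\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mathcal F=\{S:\delta(S)\le K\}$. In a connected graph a set is determined, up to complement, by the edges leaving it. So $\mathcal F$ can be listed in time $n^{O(K)}$. Apply Fact~\ref{fact:dp} with the rule of Lemma~\ref{lem:interp}, and let $\ALG_K$ be the resulting envy.

Fix an optimal layout, and write $c_i=\delta(S_i)$. Its prefixes with $c_i\le K$ form a chain in $\mathcal F$. The layout defined by this chain retains those prefixes, and each of its other cuts has at most $K+2w$ edges. Hence
\begin{equation}\label{eq:trunc}
\OPT\le\ALG_K\le\OPT+\sum_{i:\,c_i>K}g_i\,(K+2w-c_i).
\end{equation}
Let $\mu(K)=\sum_{i:\,c_i>K}g_i$. Then $\ALG_K\le\OPT+2w\mu(K)$ and $\mu(K)\le\OPT/K$, which proves (i).

For (ii), note that the sum in \eqref{eq:trunc} is nonnegative for every $K$. Its $i$th term is at most $2wg_i$, and is at most $-2wg_i$ when $c_i>K+4w$. It follows that $\mu(K+4w)\le\mu(K)/2$. For $K=(4j+1)w$ we therefore have
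\[
2w\mu(K)\le2^{1-j}w\mu(w)\le2^{1-j}\OPT.
\]
Take $j=1+\lceil\log(1/\eps)\rceil$.
\end{proof}

Recursively splitting a bounded-degree tree at a center of gravity gives a layout of width $O(\log n)$ \citep[Section~3.1]{tight}. The same recursion works with balanced separators of constant size. This gives the following.

\begin{corollary}\label{cor:trees}
On bounded-degree trees, and more generally on connected graphs of bounded degree and bounded treewidth, {\GHA} has
\begin{enumerate}
\item[(i)] a $\rho$-approximation in time $n^{O(1+(\log n)/\rho)}$ for every $\rho\ge2$, and a polynomial-time $(1+\eps\log n)$-approximation for every fixed $\eps>0$;
\item[(ii)] a $(1+\eps)$-approximation in time $n^{O(\log n\cdot\log(1/\eps))}$ for every $0<\eps\le1/2$.
\end{enumerate}
\end{corollary}

If the values are integers bounded by a polynomial in $n$, then (ii) with a small enough $\eps=n^{-O(1)}$ finds an optimal allocation in time $n^{O(\log^2n)}$. This explains why the NP-hardness proof of \citet[Theorem~4.10]{tight} needs very large values.

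\subsection{General, Planar and Bounded-Degree Graphs}

When the target ratio is polynomial in $n$, it is enough to locate the small cuts approximately. Throughout this subsection, $r=\lceil n/\log n\rceil$. We set $\beta=n$ for general graphs, $\beta=1$ for planar graphs and for bounded-degree graphs, and $\beta=r^{-1/2}$ for bounded-degree planar graphs.

\begin{lemma}\label{lem:twoends}
Every $C\subseteq V$ can be ordered in polynomial time so that each prefix $P$ satisfies $e(P,C\setminus P)=O(\beta(j+r))$, where $j=\min\{|P|,|C\setminus P|\}$.
\end{lemma}
\begin{proof}
Partition $C$ into pieces of at most $r$ vertices, so that $O(\beta|C|)$ edges join different pieces and each piece has a layout of width $O(\beta r)$. For bounded-degree planar graphs this is the standard recursive use of planar separators \citep{lt}. In the other cases, singletons suffice.

The \emph{density} of a piece is the number of edges from it to the rest of $C$, divided by its size. Take the pieces in order of increasing density and fill the order from both ends inward, always extending the end that holds fewer vertices. The two ends differ in size by at most $r$. So the first $j$ and last $j$ positions are covered by an initial segment of the list of pieces with at most $2j+2r$ vertices. The average density of all pieces, weighted by size, is $O(\beta)$, and that of an initial segment is no larger. Hence $O(\beta(j+r))$ edges between pieces cross the cut. At most one piece is split, and it contributes $O(\beta r)$ more.
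\end{proof}

\begin{theorem}\label{thm:general}
{\GHA} has polynomial-time approximation algorithms with ratio $O(n^2/\log n)$ on connected graphs, $O(n/\log n)$ on planar graphs (including trees) and on bounded-degree graphs, and $O(\sqrt{n/\log n})$ on bounded-degree planar graphs.
\end{theorem}
\begin{proof}
Walk around a spanning tree, traversing each of its edges once in each direction. Let $Z$ be the set of vertices visited at steps $0,r,2r,\dots$, so that $|Z|=O(\log n)$. If $U\cap Z=\emptyset$, then the walk enters $U$ at most $\delta(U)$ times and stays for fewer than $r$ steps each time. Thus
\begin{equation}\label{eq:detect}
U\cap Z=\emptyset\quad\Longrightarrow\quad|U|\le r\,\delta(U).
\end{equation}

For $X\subseteq Z$, let $M(X)$ be the inclusion-minimal minimizer of $\delta(S)$ subject to $S\cap Z=X$. It is found by one minimum-cut computation, and $M(\emptyset)=\emptyset$ and $M(Z)=V$. If $X\subseteq X'$, then submodularity of $\delta$ shows that $M(X)\cap M(X')$ is also a minimizer for $X$, so $M(X)\subseteq M(X')$. Apply Fact~\ref{fact:dp} to the $n^{O(1)}$ sets $M(X)$, with the rule of Lemma~\ref{lem:twoends}.

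For the analysis, fix an optimal layout and write $c_i=\delta(S_i)$. The sets $M_i=M(S_i\cap Z)$ with $c_i\le\log n$ form a chain from $\emptyset$ to $V$, and $\delta(M_i)\le c_i$. We claim that each $i$ is within $2rc_i$ of the size of some member of this chain. If $c_i\le\log n$, apply \eqref{eq:detect} to the symmetric difference of $S_i$ and $M_i$, whose cut has at most $2c_i$ edges. Otherwise $rc_i\ge n$ and the claim is trivial.

So the $i$th prefix of the layout defined by the chain is $A\cup P$, where $A\subsetneq B$ are consecutive members, $P$ is a prefix of $C=B\setminus A$, and $\min\{|P|,|C\setminus P|\}\le2rc_i$. For $1\le i<n$ we have $c_i\ge1$, and therefore
\[
\delta(A\cup P)\le\delta(A)+\delta(B)+e(P,C\setminus P)=O(\log n+\beta r)\cdot c_i.
\]
By \eqref{eq:envy} the ratio is $O(\log n+\beta r)$, which gives the three bounds.
\end{proof}

\begin{remark}\label{rem:pad}
The reductions in Theorems~4.2, 4.3, 4.5 and~4.6 of \citet{tight} have a free scaling parameter. From a unary \textsc{3-Partition} instance of size $m$ they produce a gap of $n^a/m^{O(1)}$, where $a\in\{2,1,\frac12\}$ depends on the class. Scaling to $n=2^{\Theta(m^{\gamma})}$ makes this gap $n^a/(\log n)^{O(1/\gamma)}$. Hence Theorem~\ref{thm:general} is optimal up to a polylogarithmic factor, unless NP is contained in $\mathrm{SUBEXP}=\bigcap_{\gamma>0}\mathrm{DTIME}(2^{m^{\gamma}})$.
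\end{remark}

\section{Lower Bounds}\label{sec:lower}

We now show that Corollary~\ref{cor:trees} gives the best possible polynomial-time ratio.

\begin{theorem}\label{thm:hard}
Unless FPT $=$ W[1], there is no polynomial-time $o(\log n)$-approximation for {\GHA} on trees of maximum degree $3$, even if all values are integers of size $\polylog n$.
\end{theorem}

We reduce from the following problem.

\begin{definition}[\VS]
The input consists of integers $1\le K\le L$, a list of $N>K$ vectors in $\{0,\dots,L\}^L$, and a target $x^*\in\Z^L$. The question is whether some $K$ members of the list sum to $x^*$.
\end{definition}

We assume that $x^*$ lies coordinatewise between $0$ and the sum of the whole list, since otherwise the answer is clearly NO.

\begin{theorem}\label{thm:gap}
Given a sufficiently large integer $\lambda$ and a {\VS} instance with $N\le2^{\lambda/20}$ and $L\le\lambda^{10}$, we can compute in time $2^{O(\lambda)}$ an integer $T=\lambda^{O(1)}$ and an instance $(G,H)$ with the following properties. The graph $G$ is a tree of maximum degree $3$ with $2^\lambda\le n\le2^{2\lambda}$, the values are integers in $[0,2T]$, and
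\[
\text{YES}\ \Longrightarrow\ \OPT\le4KT,\qquad\qquad\text{NO}\ \Longrightarrow\ \OPT\ge\lambda T/3200.
\]
\end{theorem}

The intended allocation uses only $2K$ edges in each cut that matters, but we must defeat allocations that use a small multiple of $\log n$. We do this in two stages. First we build a path with six colors, and show that nested cuts with few edges and prescribed color counts must encode a solution. Then we simulate the colors by pendant trees. Throughout, the edge budget for one cut is
\[
s=\lfloor\lambda/100\rfloor.
\]

\subsection{Necklaces}

Choose a prime $p$ with $2L\le p\le4L$, and let $T$ be the least power of two with $T\ge2p(s+2)$. We call $\tau\in\{0,\dots,T-1\}$ a \emph{date}. With the convention $0^0=1$, define the linear map
\[
f(x,\tau)=\sum_{u=0}^{L-1}x_u\cdot(\tau^u\bmod p),\qquad x=(x_0,\dots,x_{L-1})\in\Z^L.
\]
This is a Reed--Solomon encoding lifted to the integers. On list vectors, $0\le f(x,\tau)\le F:=L^2p$. Put $\Lambda=64KTF$. If $\tau=\sum_j\tau_j2^j$ in binary, let
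\[
\theta(\tau)=\sum_j\tau_j\Lambda^j.
\]

\begin{definition}[Necklace]
For a list vector $x$ and a date $\tau$, the \emph{bead} $(x,\tau)$ is a path with $\theta(\tau)^c$ vertices of color $c$, for $c=0,\dots,4$, followed by $f(x,\tau)$ vertices of color $5$. Let $B$ be the largest number of vertices in a bead, and let $D=512sB^2TF$. The \emph{strand} of $x$ consists of $D$ copies of the bead $(x,0)$, then $D$ copies of $(x,1)$, and so on up to $(x,T-1)$. The \emph{necklace} $W$ is the path obtained by concatenating all $N$ strands.
\end{definition}

Since $T$, $F$ and $\Lambda$ are $\lambda^{O(1)}$, both $B$ and $D$ are $2^{O(\log^2\lambda)}$. So for large $\lambda$ the necklace has at most $NTDB\le2^{\lambda/10}$ vertices.

For a set $Q$ of vertices of $W$, let $\cnt(Q)\in\Z^6$ record how many it has of each color. For $0\le t\le T$, the \emph{target count} is
\[
z(t)=D\sum_{\tau<t}\bigl(K,\;K\theta(\tau),\;K\theta(\tau)^2,\;K\theta(\tau)^3,\;K\theta(\tau)^4,\;f(x^*,\tau)\bigr).
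\]
If $K$ list vectors sum to $x^*$, then the beads of date less than $t$ on their strands have count exactly $z(t)$. These sets are nested, and each is left by at most $2K$ edges.

We need a robust converse, in which the counts are only approximate and some values of $t$ are skipped. Colors $0,\dots,4$ control the sum of any quartic polynomial in $\theta$ over a set of beads. The next lemma shows that one such polynomial can single out any interval of dates, however long, up to a constant-factor enlargement.

\begin{lemma}\label{lem:zone}
For integers $0\le a<b\le T$, let $q(\tau)=(\theta(\tau)-\theta(a))^2(\theta(\tau)-\theta(b-1))^2$. There are a number $\gamma\ge1$ and a set $\zone(a,b)\supseteq[a,b)$ of at most $4(b-a)$ dates, with $\zone(a,a+1)=\{a\}$, such that
\[
q(\tau)\le256\gamma/\Lambda^2\quad\text{for }\tau\in\zone(a,b),\qquad q(\tau)\ge\gamma\quad\text{for all other dates.}
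\]
\end{lemma}
\begin{proof}
Let $j\ge0$ be least with $2^j\ge b-a$, and divide the dates into consecutive blocks of length $2^j$. Let $\zone(a,b)$ be the union of the blocks containing $a$ and $b-1$. It contains $[a,b)$, has at most $4(b-a)$ elements, and equals $\{a\}$ if $b=a+1$.

The $\theta$-values of two dates differ by at most $2\Lambda^{j-1}$ if the dates lie in the same block, and by at least $\Lambda^j/2$ otherwise. Put $U=\max\{\Lambda^j,|\theta(a)-\theta(b-1)|\}$, and consider the distances from $\theta(\tau)$ to $\theta(a)$ and to $\theta(b-1)$. Inside the zone, one is at most $2\Lambda^{j-1}$ and the other at most $2U$, so $q(\tau)\le(4\Lambda^{j-1}U)^2$. Outside the zone, both are at least $\Lambda^j/2$ and the larger is at least $U/2$, so $q(\tau)\ge(\Lambda^jU/4)^2$. There $q(\tau)$ is also a positive integer. Take $\gamma=\max\{1,(\Lambda^jU/4)^2\}$.
\end{proof}

\begin{lemma}\label{lem:necklace}
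Let $\Gamma\subseteq\{0,\dots,T\}$ contain $0$ and $T$ and omit at most $T/32$ numbers. Let $(Q_t)_{t\in\Gamma}$ be increasing vertex sets of $W$ with $Q_0=\emptyset$. Suppose that each $Q_t$ is left by at most $s$ edges of $W$ and satisfies $\|\cnt(Q_t)-z(t)\|_\infty\le s$. Then the {\VS} instance has a solution.
\end{lemma}
\begin{proof}
Say that a bead \emph{belongs} to $Q_t$ if its unique vertex of color $0$ does. A \emph{step} is an interval $[a,b)$ with $a<b$ consecutive in $\Gamma$. The step \emph{takes} the beads that belong to $Q_b$ but not to $Q_a$. Each $Q_t$ splits at most $s$ beads. So the total count of the beads taken in $[a,b)$ differs from $z(b)-z(a)$, in every color, by at most
\[
2(s+sB)\le\eta:=4sB.
\]

\emph{Few beads are taken out of turn.} Call a bead \emph{stray} if it is taken in a step $[a,b)$ and its date is outside $\zone(a,b)$. Fix a step, and let $q$ and $\gamma$ be as in Lemma~\ref{lem:zone}. As a quartic in $\theta(\tau)$, the function $q$ has coefficients whose absolute values sum to at most $(1+\theta(T-1))^4\le16B$. Combining colors $0,\dots,4$ with these coefficients, we find that the sum of $q$ over the dates of the beads taken is at most
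\[
KD\sum_{a\le\tau<b}q(\tau)+16B\eta\le\gamma\left(\frac{256KD(b-a)}{\Lambda^2}+64sB^2\right).
\]
Every bead contributes a nonnegative amount, and every stray contributes at least $\gamma$. Summing over the at most $T$ steps, the total number of strays is at most
\begin{equation}\label{eq:stray}
\frac{256KDT}{\Lambda^2}+64sB^2T\le\frac D{8F}+\frac D{8F}=\frac D{4F}.
\end{equation}

\emph{Choosing a window of dates.} Call a date \emph{clean} if it lies in the zone of no step of length at least $2$. A step of length $\ell\ge2$ accounts for $\ell-1\ge\ell/2$ omitted numbers. So these steps have total length at most $T/16$, and at most $T/4$ dates are not clean. If $\tau$ is clean, then $[\tau,\tau+1)$ is a step, and it is the only step whose zone contains $\tau$.

Take $\lfloor T/p\rfloor$ disjoint \emph{windows} of $p$ consecutive dates each. At most $T/(2p)$ of them have fewer than $p/2$ clean dates. Call a window \emph{mixed} if some strand has two beads with dates in the window, exactly one of which belongs to $Q_T$. Some edge between these two beads leaves $Q_T$, and different windows give different edges. So at most $s$ windows are mixed. Since $\lfloor T/p\rfloor>T/(2p)+s$, some window is not mixed and has at least $p/2\ge L$ clean dates. Fix it, and let $Y$ be the set of list members whose beads in this window belong to $Q_T$.

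\emph{Reading off the solution.} Let $\tau$ be a clean date in the window. Let $P$ be the set of beads taken in the step $[\tau,\tau+1)$. Let $P'$ be the set of beads of date $\tau$ that belong to $Q_T$; it consists of the $D$ copies of $(x,\tau)$ for each $x\in Y$. A bead of $P\setminus P'$ has a date other than $\tau$, so it is stray. A bead of $P'\setminus P$ is taken in another step, so it is stray too. By \eqref{eq:stray}, $P$ and $P'$ differ in at most $D/(4F)$ beads.

Each bead has one vertex of color $0$ and at most $F$ of color $5$. Comparing these two colors with $z(\tau+1)-z(\tau)$ shows that both
\[
D\,\bigl||Y|-K\bigr|\qquad\text{and}\qquad D\,\Bigl|\sum_{x\in Y}f(x,\tau)-f(x^*,\tau)\Bigr|
\]
are at most $D/4+\eta<D$. They are multiples of $D$, so both vanish.

Thus $|Y|=K$, and $f\bigl(\sum_{x\in Y}x-x^*,\tau\bigr)=0$ for $L$ dates that are distinct modulo $p$. The matrix of these $L$ linear equations is a nonsingular Vandermonde matrix modulo $p$, so its determinant is nonzero. Hence $\sum_{x\in Y}x=x^*$.
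\end{proof}

\subsection{From Necklaces to Trees}

House values prescribe only the total size of a prefix. We now make this one number determine all six color counts, up to an error of $s$, whenever the cut has at most $s$ edges.

The \emph{balanced tree} on $m\ge1$ vertices is a root whose two subtrees are the balanced trees on $\lfloor(m-1)/2\rfloor$ and $\lceil(m-1)/2\rceil$ vertices, where an empty subtree is omitted. Given integers $R_0,\dots,R_5$, form $G$ from $W$ by joining each vertex of color $c$ to the root of its own balanced tree on $R_c-1$ vertices. Then $G$ is a tree of maximum degree $3$.

\begin{lemma}\label{lem:colors}
For large $\lambda$, we can find integers $R_0,\dots,R_5\in(2^\lambda,2^{\lambda+1}]$ in time $2^{O(\lambda)}$ for which the following holds. Let $z\in\Z^6$ have entries in $[0,2^{\lambda/10}]$, and let $S\subseteq V(G)$ satisfy $\delta(S)\le s$ and $|S|=\sum_cz_cR_c$. Then $\|\cnt(S\cap V(W))-z\|_\infty\le s$.
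\end{lemma}
\begin{proof}
By induction on $j$, a subtree rooted at depth $j$ of the balanced tree on $R_c-1$ vertices has size between $2^{-j}R_c-2$ and $2^{-j}R_c$. In particular, $0\le j\le\lambda+1$.

Put $Q=S\cap V(W)$ and $y=\cnt(Q)-z$. To compute $|S|$, start from $\sum_c\cnt(Q)_cR_c$. For each cut edge outside $W$, add the size of the subtree below it if its lower end is in $S$, and subtract that size otherwise. Grouping the cut edges by color and depth gives integers $\xi_{c,j}$ with $\sum_{c,j}|\xi_{c,j}|\le s$ and
\begin{equation}\label{eq:relation}
\Bigl|\sum_{c=0}^5\Bigl(y_c+\sum_{j=0}^{\lambda+1}\xi_{c,j}2^{-j}\Bigr)R_c\Bigr|\le2s.
\end{equation}
So it suffices to choose the $R_c$ such that \eqref{eq:relation} fails for all integer vectors $y,\xi$ with $s<\|y\|_\infty\le2^{\lambda/10}$ and $\|\xi\|_1\le s$.

Choose the $R_c$ independently and uniformly at random. For any such pair $(y,\xi)$, some $R_c$ has a coefficient of absolute value at least $1$ in \eqref{eq:relation}. So \eqref{eq:relation} holds with probability at most $(4s+1)2^{-\lambda}$. There are at most $3^6\,2^{0.6\lambda}$ choices of $y$, and for large $\lambda$ the number of choices of $\xi$ is at most
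\[
\binom{12(\lambda+2)+s}{s}\le\Bigl(\frac{13\mathrm e\lambda}{s}\Bigr)^s\le(1300\,\mathrm e)^{\lambda/100}\le2^{0.12\lambda}.
\]
By a union bound, suitable $R_c$ exist. Testing all $2^{6\lambda}$ tuples against all pairs $(y,\xi)$ finds them deterministically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Build $G$ with the sizes from Lemma~\ref{lem:colors}. Then $2^\lambda\le n\le2^{\lambda/10}\cdot2^{\lambda+1}\le2^{2\lambda}$. Let $n_t=\sum_cz(t)_cR_c$. Our assumptions on $N$ and $x^*$ give $0\le z(t)\le\cnt(V(W))$ and $0=n_0<n_1<\dots<n_T<n$.

Let $H$ contain $n_{t+1}-n_t$ houses of value $t$ for each $0\le t<T$, and $n-n_T$ houses of value $2T-1$. By \eqref{eq:envy},
\[
\Envy(\sigma)=\sum_{t=1}^{T-1}\delta(S_{n_t})+T\,\delta(S_{n_T}).
\]

In a YES instance, let $S_{n_t}$ consist of the beads of date less than $t$ on the $K$ strands of a solution, together with their pendant trees. These sets are nested and have the required sizes. Each is left by at most $2K$ edges, so the envy is at most $4KT$.

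Conversely, suppose that some layout has envy less than $\lambda T/3200$. Let $\Gamma=\{t:\delta(S_{n_t})\le s\}$, which contains $0$. Each $t\notin\Gamma$ has $\delta(S_{n_t})>\lambda/100$. Hence $T\in\Gamma$, and $\Gamma$ omits at most $T/32$ numbers. By Lemma~\ref{lem:colors}, the sets $Q_t=S_{n_t}\cap V(W)$ for $t\in\Gamma$ satisfy the hypotheses of Lemma~\ref{lem:necklace}. So the instance is a YES instance.
\end{proof}

\subsection{Hardness of Approximation}

By Theorem~\ref{thm:gap}, any approximation ratio below $\lambda/(12800K)$ decides the {\VS} instance.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from $k$-\textsc{Clique}, which is W[1]-complete \citep{df}. Let the input graph have $m$ vertices and at least one edge, and label its vertices by distinct strings of $\ell=\lceil\log m\rceil$ bits. The vectors have one \emph{selector} coordinate for each $i\in[k]$, one selector for each unordered pair $\{i,j\}\subseteq[k]$, and a block of $\ell$ coordinates for each ordered pair $(i,j)$ with $i\ne j$. The list contains the following vectors, which are zero where unspecified.
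\begin{itemize}
\item For each $i$ and each vertex $v$, a vector with $1$ in selector $i$ and the label of $v$ in every block $(i,j)$.
\item For each $i<j$ and each ordered pair $(u,v)$ of adjacent vertices, a vector with $1$ in selector $\{i,j\}$, the bitwise complement of the label of $u$ in block $(i,j)$, and that of $v$ in block $(j,i)$.
\end{itemize}
Let $x^*$ be the all-ones vector and $K=k+\binom k2$. The selectors force a solution to choose one vertex $v_i$ for each $i$ and one edge for each pair $\{i,j\}$. The blocks force that edge to be $v_iv_j$. So solutions correspond to $k$-cliques. Here $N\le k^2m^2$ and $L\le k^2(\ell+1)$.

Suppose that a polynomial-time algorithm has ratio at most $(\log n)/\varphi(n)$ for large $n$. Compute a sufficiently large $\lambda_0\ge k$, depending only on $k$, with $\varphi(2^{\lambda_0})>25600K$. Apply Theorem~\ref{thm:gap} with $\lambda=\max\{\lambda_0,\lceil40\log(km)\rceil\}$. On the resulting tree the ratio is at most $2\lambda/\varphi(2^\lambda)<\lambda/(12800K)$. So we decide $k$-\textsc{Clique} in time $2^{O(\lambda)}=2^{O(\lambda_0)}(km)^{O(1)}$, and FPT $=$ W[1].
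\end{proof}

The gap in Theorem~\ref{thm:gap} is proportional to $(\log n)/K$, with no further loss in $K$. It therefore also bears on the exponent in Corollary~\ref{cor:trees}. In {\ZOE}, we are given $m$ linear equations in $m$ variables, with integer coefficients of absolute value at most $m^2$, and we ask for a solution in $\{0,1\}^m$. The usual encoding of such a dense system in \textsc{3-Sat} has superlinear size, and we know of no $2^{o(m)}$-time algorithm for the problem.

\begin{theorem}\label{thm:tradeoff}
Let $\rho(n)\ge1$ be nondecreasing and computable in time $n^{O(1)}$, and suppose that $\kappa(n)=(\log n)/\rho(n)$ is nondecreasing and unbounded. If trees of maximum degree $3$ admit a $\rho(n)$-approximation in time $n^{o(\kappa(n))}$, then {\ZOE} can be solved in time $2^{o(m)}$.
\end{theorem}
\begin{proof}
Put $K(\lambda)=\lfloor\kappa(2^\lambda)/30000\rfloor\le\lambda$. For large $m$, take the least $\lambda$ with $\lambda K(\lambda)\ge40m$, and let $K=K(\lambda)$. Then $\lambda^2\ge40m$, and $K\to\infty$ with $m$. Since $\rho$ is nondecreasing, $\kappa(2^\lambda)\le2\kappa(2^{\lambda-1})$. So the minimality of $\lambda$ gives $\lambda K=O(m)$.

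Split the variables into $K$ nearly equal groups. For each assignment to a group, list the vector of its contributions to the $m$ equations, followed by the indicator vector of the group. The target is the right-hand side followed by $K$ ones. To make all entries nonnegative, add $m^3$ to each entry of each list vector and $Km^3$ to each entry of the target. After padding with zero coordinates, this is an equivalent {\VS} instance with $L=2m^3\le\lambda^{10}$ and $N\le K2^{\lceil m/K\rceil}\le2^{\lambda/20}$.

Apply Theorem~\ref{thm:gap}, which takes time $2^{O(\lambda)}=2^{o(m)}$. On the resulting tree, $\rho(n)\le2\lambda/\kappa(2^\lambda)\le\lambda/(15000K)$, so the approximation decides the instance. Also $\kappa(n)\le2\kappa(2^\lambda)=O(K)$, so it runs in time $2^{o(\lambda K)}=2^{o(m)}$.
\end{proof}

In particular, the conclusion would follow from any constant-factor approximation running in time $n^{o(\log n)}$.

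\section{The Case of Complete Trees}\label{sec:complete}

On complete binary trees, no layout that ignores the values is always optimal, and an optimal layout need not keep subtrees contiguous \citep[Section~5]{tight}. We show that polynomially many prefixes nevertheless suffice for all values at once.

\begin{theorem}\label{thm:complete}
For every $d\ge2$, {\GHA} on complete $d$-ary trees can be solved exactly in time $O(n^{\log_23}\log n)$.
\end{theorem}

Let the tree have levels $0,\dots,k$, and draw it in the plane so that each level is ordered from left to right. The \emph{profile} of a set $S$ is $x=(x_0,\dots,x_k)$, where $x_\ell$ is the number of vertices of $S$ on level $\ell$. For $1\le\ell\le k$, put $r_\ell(x)=x_\ell-dx_{\ell-1}$, and let $\delta_\ell(S)$ count the cut edges between levels $\ell-1$ and $\ell$. On level $\ell$, there are $x_\ell$ vertices in $S$ and $dx_{\ell-1}$ vertices with a parent in $S$. Therefore
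\begin{equation}\label{eq:levels}
\delta_\ell(S)\ge|r_\ell(x)|,
\end{equation}
with equality if $S$ meets every level in a leftmost segment.

A layout is \emph{sorted} if it lists each level from left to right. It is \emph{interlaced} if each internal vertex has a child before it and a child after it. For $d=2$, interlacing is the local median property of \citet{canon}. Sorting can destroy interlacing, so we need a tie-breaking rule that secures both.

\begin{lemma}\label{lem:interlace}
Some optimal layout is both sorted and interlaced.
\end{lemma}
\begin{proof}
Give each edge between levels $\ell-1$ and $\ell$ the weight $\omega_\ell=1-d^{-\ell}$, and let $\delta'(S)=\sum_\ell\omega_\ell\delta_\ell(S)$. Among the optimal layouts, choose one minimizing $\Psi=\sum_i\delta'(S_i)$. Sorting each level within the positions it occupies preserves the profile of every prefix. By \eqref{eq:levels}, this increases neither the envy nor $\Psi$. So we may assume that the layout is sorted.

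Suppose that it is not interlaced, and let $v$ be a deepest violating vertex, on level $\ell$. We will change the layout so that no $\delta(S_i)$ increases and $\Psi$ decreases. The change does not use sortedness or the values, so by reversal we may assume that $v$ comes after all its children.

Let $u_1$ be the last child of $v$ in the layout. As long as $u_j$ is internal and its last child precedes $v$, call that child $u_{j+1}$. This gives a downward path $u_1,\dots,u_m$. Let $p_j$ be the position of $u_j$, and let $p_{m+1}$ be that of $v$. Because $v$ is a deepest violation, $p_1<\dots<p_{m+1}$. Move $v$ to position $p_1$, and move each $u_j$ to position $p_{j+1}$. For $p_j\le i<p_{j+1}$, this replaces $S_i$ by $(S_i\cup\{v\})\setminus\{u_j\}$. No other prefix changes.

Such an $S_i$ contains all children of $v$. So adding $v$ changes $\delta$ by at most $1-d$, and changes $\delta'$ by at most $\omega_\ell-d\omega_{\ell+1}=1-d$. This includes the case where $v$ is the root, as $\omega_0=0$.

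Now remove $u_j$. The edge to its parent adds at most one edge to the cut. If $u_j$ is internal, its last child is outside $S_i\cup\{v\}$, so the edges to its children add at most $d-2$ on balance. These child edges have equal weights, and all edge weights lie in $(0,1)$. So the removal increases $\delta$ by at most $d-1$, and $\delta'$ by strictly less than $d-1$.

The new layout is therefore optimal and has smaller $\Psi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Call a profile $x$ \emph{admissible} if $|r_\ell(x)|\le d-1$ for all $\ell$. We claim that every prefix $S$ of a sorted, interlaced layout has an admissible profile. The rightmost vertex of $S$ on level $\ell-1$ has a child in $S$, so $x_\ell\ge d(x_{\ell-1}-1)+1$. The leftmost vertex outside $S$ on that level has a child outside $S$, so $x_\ell\le d(x_{\ell-1}+1)-1$. If either vertex does not exist, the corresponding inequality is trivial. This proves the claim.

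A profile is determined by $(x_0,r_1,\dots,r_k)$. Since $2d-1\le d^{\log_23}$ for $d\ge2$, there are at most $2(2d-1)^k\le2n^{\log_23}$ admissible profiles. Form an acyclic graph on them, with an arc whenever one coordinate $x_\ell$ increases by one. Give a profile with coordinate sum $i$ the cost $g_i\sum_\ell|r_\ell(x)|$, where $g_0=g_n=0$.

Each path from the empty profile to the full profile defines a sorted layout, whose envy equals the cost of the path by \eqref{eq:envy} and \eqref{eq:levels}. By Lemma~\ref{lem:interlace}, a cheapest path gives an optimal allocation. Each profile has at most $k+1=O(\log n)$ outgoing arcs, and each arc changes at most two entries of $(x_0,r_1,\dots,r_k)$. Indexing the profiles by these tuples gives the stated running time.
\end{proof}

\section{Conclusions}\label{sec:concl}

Assuming FPT $\ne$ W[1], the polynomial-time approximation threshold of {\GHA} on bounded-degree trees has order exactly $\log n$. Quasi-polynomial time gives an approximation scheme on that class, and complete trees can be solved exactly.

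Two quantitative questions remain. For trees whose maximum degree grows with $n$, we do not know the exact order of the threshold. For the last three rows of Table~\ref{tab:summary}, the correct power of $\log n$ is open.

\end{document}
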